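\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title[An elementary approach to degenerations]{An elementary approach to the degeneration theorem in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16G10, 16E35, 18E35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Saor\'\i n and Zimmermann which characterises categorical degeneration by a distinguished triangle of Riedtmann--Zwara type. One implication is obtained by factorising a $2\times 2$ matrix. For the other we adjoin a variable to an additive category and pass to homotopy categories. Neither dg categories nor compact generation are needed, and the characterisation holds in every algebraic triangulated category with split idempotents.
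\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ and $N$ be modules of the same finite dimension over a finite dimensional algebra over an algebraically closed field $k$. One calls $N$ a degeneration of $M$ when it lies in the closure of the orbit of $M$ in the module variety. By results of Riedtmann~\cite{Riedtmann} and Zwara~\cite{Zwara}, this amounts to the existence of an exact sequence of finite dimensional modules
$$0\lra Z\xrightarrow{\binom vu}Z\oplus M\lra N\lra 0.$$
Yoshino~\cite{YoshinoModules} extended this to finitely generated modules over any $k$-algebra. In his version $v$ is nilpotent, and the orbit closure is replaced by a family $Q$ over a discrete valuation ring $V$ with generic fibre $M$ and special fibre $N$. He treated stable categories of Cohen--Macaulay modules in \cite{Yoshinostable}. For orbit closures in derived and homotopy categories see Jensen, Su and Zimmermann~\cite{JSZ} and Marquardt~\cite{Marquardt}.

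Saor\'\i n and Zimmermann~\cite{SZ} axiomatised Yoshino's families and obtained a relation $\leq_{cdeg}$ on any triangulated category with split idempotents. They proved that $M\leq_{cdeg}N$ yields a distinguished triangle
\begin{equation}\label{RZ}
Z\xrightarrow{\binom vu}Z\oplus M\lra N\lra Z[1]\qquad\text{with $v$ nilpotent},\tag{$\Delta$}
\end{equation}
and they proved the converse for the compact objects of a compactly generated algebraic triangulated category. The theorem is taken up again in \cite{Remarks,SZsym,SZzero}, but we know of no proof other than the original one.

The aim of this note is to give a simpler proof. In \cite{SZ} the first implication is obtained by comparing two octahedra, determining the morphisms they induce, and fitting these into a $3\times3$ diagram. We observe instead that the parameter acts on the family by a triangular matrix, and that one column operation turns this matrix into $\id\oplus\binom vu$.

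For the converse, \cite{SZ} passes to a dg category $\A$ by Keller's structure theorem and lifts the triangle to a conflation of homotopically projective dg modules. This conflation is deformed over $\A[[T]]$, which requires solving for a retraction in power series, and the special fibre is found by the kernel-cokernel lemma. We need none of these steps. Our degeneration data comes from additive functors between two additive categories, and the triangle is never lifted.

Several ideas are taken from earlier work. The object $Z$ is the same as in \cite{SZ}, which follows the module case, and the use of the powers of $v$ to locate $Z$ is also from \cite{SZ}. The column operation is the familiar Gaussian elimination of homological algebra (cf.\ \cite{BarNatan}). Deforming $v$ to $t+v$ goes back to Riedtmann. Computing both fibres directly from the triangle which defines the family is Yoshino's method in \cite[Theorem~5.1]{Yoshinostable}. Our contribution is the matrix argument in the axiomatic setting, together with an elementary degeneration data to which Yoshino's method applies.

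Section~\ref{defsection} recalls the definitions, and Section~\ref{toolsection} collects the general facts that we use. The theorem is proved in Section~\ref{mainsection}; no result of \cite{SZ} enters the proof. In Section~\ref{remarksection} we show that the argument also applies to the power series data of \cite{SZ}.

\section{Recalling degeneration}\label{defsection}

Throughout, $k$ is a commutative ring and $\C_k^\circ$ is a triangulated $k$-category with split idempotents. Embeddings of triangulated categories are triangulated functors, and full subcategories are taken to be closed under isomorphisms. The following two definitions are those of \cite{SZ}. We write $X_V$ and $f_V$ for the images of an object $X$ and a morphism $f$ under the functor called $\uparrow_k^V$ there.

\begin{Def}
A \emph{degeneration data} for $\C_k^\circ$ consists of
\begin{itemize}
\item triangulated categories $\C_k$ and $\C_V$ with split idempotents, containing $\C_k^\circ$ and a category $\C_V^\circ$, respectively, as full triangulated subcategories,
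\item a triangulated functor $(-)_V:\C_k\to\C_V$ which sends $\C_k^\circ$ into $\C_V^\circ$, and a triangulated functor $\Phi:\C_V^\circ\to\C_k$,
\item an endomorphism $t$ of the triangulated functor $\id_{\C_V}$.
\end{itemize}
For every object $M$ of $\C_k^\circ$ one requires that
\begin{enumerate}
\item[(D1)] $\Phi(t_{M_V})$ is a split monomorphism,
\item[(D2)] $\Phi(\cone(t_{M_V}))\simeq M$.
\end{enumerate}
\end{Def}

Let $p:\C_V^\circ\to\C_V^\circ[t^{-1}]$ be the Gabriel--Zisman localisation at the morphisms $t_Y$, where $Y$ runs through the objects of $\C_V^\circ$.

\begin{Def}
Let $M$ and $N$ be objects of $\C_k^\circ$. Then $M$ \emph{degenerates to $N$ in the categorical sense}, written $M\leq_{cdeg}N$, if for some degeneration data and some object $Q$ of $\C_V^\circ$ one has
$$p(Q)\simeq p(M_V)\qquad\text{and}\qquad\Phi(\cone(t_Q))\simeq N.$$
\end{Def}

\section{Some standard tools}\label{toolsection}

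Since $t$ is natural, the morphism groups of $\C_V^\circ$ are ${\mathbb Z}[t]$-modules and composition is ${\mathbb Z}[t]$-bilinear. This gives the well-known formula
\begin{equation}\label{homs}
\Hom_{\C_V^\circ[t^{-1}]}(p(X),p(Y))=\Hom_{\C_V^\circ}(X,Y)[t^{-1}].
\end{equation}
Indeed, the right hand sides form a category, and a functor $F$ inverting every $t_X$ extends uniquely to it by $f/t^n\mapsto F(f)F(t_X)^{-n}$.

\begin{Lemma}\label{loc}
Let $X$ and $Y$ be objects of $\C_V^\circ$.
\begin{enumerate}
\item[(a)] If $p(X)\simeq p(Y)$, then there are $f:X\to Y$, $g:Y\to X$ and $n\geq1$ with $gf=t_X^n$ and $fg=t_Y^n$.
\item[(b)] If there is a distinguished triangle
$$W\xrightarrow{\binom{t_W+a}{b}}W\oplus X\lra Y\lra W[1]$$
in $\C_V^\circ$ with $a$ nilpotent, then $p(X)\simeq p(Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $f/t^r$ and $h/t^s$ be mutually inverse. By \eqref{homs}, some $t^m$ with $m\geq1$ annihilates both $hf-t_X^{r+s}$ and $fh-t_Y^{r+s}$. Take $g=t^mh$ and $n=m+r+s$.

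(b) Fix an object $U$ of $\C_V^\circ$. The functor $H=\Hom(U,-)[t^{-1}]$ is cohomological, because localisation of modules is exact. On $H(W)$ and on $H(W[1])$ the morphism $t_W+a$ induces the sum of an automorphism and a nilpotent endomorphism commuting with it, hence an automorphism. The long exact sequence therefore gives an exact sequence
$$0\lra H(W)\lra H(W)\oplus H(X)\lra H(Y)\lra0$$
in which the image of $H(W)$ is a complement of $H(X)$. So the component $X\to Y$ induces a bijection $H(X)\to H(Y)$ for every $U$. Now apply \eqref{homs} and Yoneda's lemma.
\end{proof}

For an additive category $\B$ let $K(\B)$ be the homotopy category of unbounded complexes over $\B$. Additive functors induce triangulated functors between homotopy categories, and a degreewise split short exact sequence of complexes gives a distinguished triangle. A triangulated category is \emph{algebraic} if it is equivalent to the stable category $\underline\E$ of a Frobenius category $\E$. We quote two classical facts.

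\begin{Lemma}\label{facts}
\begin{enumerate}
\item[(a)] Let $\E$ be a Frobenius category and let $\Pcal$ be its full subcategory of projective objects. Splicing a projective and an injective resolution of each object defines a fully faithful triangulated functor $\underline\E\to K(\Pcal)$.
\item[(b)] Idempotents split in a triangulated category with countable coproducts. In particular they split in $K(\B)$ if $\B$ has countable coproducts.
\end{enumerate}
\end{Lemma}

Part (a) comes from the comparison theorem for resolutions, see \cite[Section~4.3]{Keller} or \cite[Section~7.5]{Krause}. Part (b) is due to B\"okstedt and Neeman, see \cite[Proposition~1.6.8]{Neeman}.

\section{The theorem and a short proof}\label{mainsection}

\subsection{From categorical degeneration to triangle degeneration}

\begin{Prop}\label{first}
If $M\leq_{cdeg}N$, then there is a distinguished triangle \eqref{RZ} in $\C_k^\circ$.
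\end{Prop}

\begin{proof}
Choose a degeneration data and an object $Q$ which realise $M\leq_{cdeg}N$, and put
$$X=\Phi(M_V),\qquad x=\Phi(t_{M_V}),\qquad y=\Phi(t_Q).$$
As $\Phi$ is triangulated, $y$ has cone $N$, and $x$ is a split monomorphism with cone $M$. Hence there is $j:M\to X$ such that $(x\ \,j):X\oplus M\to X$ is an isomorphism.

Lemma~\ref{loc}(a) gives $f:M_V\to Q$ and $g:Q\to M_V$ with $gf=t_{M_V}^n$ and $fg=t_Q^n$. Since $\Phi(g)\Phi(f)=x^n$ is a split monomorphism, so is $\Phi(f)$. We may thus write $\Phi(Q)=X\oplus Z$ in $\C_k$, with $\Phi(f)$ the inclusion of $X$. By naturality $y\Phi(f)=\Phi(f)x$, so that
$$y=\begin{pmatrix}x&a\\0&v\end{pmatrix}$$
for some $a:Z\to X$ and $v:Z\to Z$. The second row of $y^n=\Phi(f)\Phi(g)$ is zero, whence $v^n=0$.

Since $(x\ \,j)$ is invertible, we have $a=xb+ju$ for some $b:Z\to X$ and $u:Z\to M$. Then
$$y=\begin{pmatrix}x&0&j\\0&\id_Z&0\end{pmatrix}
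\begin{pmatrix}\id_X&0\\0&v\\0&u\end{pmatrix}
\begin{pmatrix}\id_X&b\\0&\id_Z\end{pmatrix}.$$
The outer factors are isomorphisms and the middle one is $\id_X\oplus\binom vu$. Therefore $\cone\binom vu\simeq\cone(y)\simeq N$.

It remains to see that $Z$ belongs to $\C_k^\circ$. By the octahedral axiom, the class of morphisms of $\C_k$ with cone in $\C_k^\circ$ is closed under composition. It contains $\binom vu$ and the projection $Z\oplus M\to Z$, whose cones are $N$ and $M[1]$. So it contains $v$, and then $v^n=0$. This means that $Z\oplus Z[1]$ lies in $\C_k^\circ$. As $\C_k^\circ$ is full and has split idempotents, it contains $Z$.
\end{proof}

\subsection{From triangle degeneration to categorical degeneration}

\begin{Prop}\label{second}
Suppose that $\C_k^\circ$ is equivalent to a full triangulated subcategory of an algebraic triangulated category. If there is a distinguished triangle \eqref{RZ} in $\C_k^\circ$, then $M\leq_{cdeg}N$.
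\end{Prop}

\begin{proof}
\emph{The degeneration data.} By Lemma~\ref{facts}(a), $\C_k^\circ$ embeds fully into $K(\Pcal)$ for an additive category $\Pcal$. Let $\B$ be the category of formal countable direct sums of objects of $\Pcal$, with
$$\textstyle\Hom_\B\big(\bigoplus_iP_i,\bigoplus_jP'_j\big)=\prod_i\bigoplus_j\Hom_\Pcal(P_i,P'_j).$$
It has countable coproducts and contains $\Pcal$ as a full subcategory, so $\C_k^\circ$ embeds fully into $K(\B)$.

For an object $B$ of $\B$ let $B[T]=\bigoplus_{i\geq0}BT^i$ be a coproduct of copies of $B$, and let $T$ be the endomorphism mapping each copy identically to the next. Then
\begin{equation}\label{shift}
0\lra B[T]\xrightarrow{\ T\ }B[T]\lra B\lra0
\end{equation}
is split exact in $\B$. The backward shift, which kills $BT^0$, is a retraction of $T$ and is natural in $B$.

Let $\B[T]$ be the additive category whose objects are the $B[T]$ and whose morphisms are the morphisms of $\B$ commuting with $T$. It has countable coproducts, given by $\bigoplus_i(B_i[T])=(\bigoplus_iB_i)[T]$. There are three additive functors: the functor $(-)_V:\B\to\B[T]$ with $B_V=B[T]$, the forgetful functor $\Phi:\B[T]\to\B$, and the functor $R:\B[T]\to\B$ taking the cokernel of $T$, so that $R(B[T])=B$. We use the same names for the induced triangulated functors between
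$$\C_k:=K(\B)\qquad\text{and}\qquad\C_V:=K(\B[T]).$$
Both categories have split idempotents by Lemma~\ref{facts}(b). Let $\C_V^\circ$ be the full triangulated subcategory of $\C_V$ generated by the $X_V$ with $X$ in $\C_k^\circ$. For a complex $Y$ over $\B[T]$ let $t_Y$ be $T$ in each degree. This is natural in $Y$ and commutes with the suspension.

By construction we have
\begin{equation}\label{R1}
R(X_V)\simeq X\ \text{ naturally in $X$},\qquad R(t_{X_V})=0.
\end{equation}
For every complex $Y$ over $\B[T]$, the sequences \eqref{shift} form a degreewise split exact sequence $0\to\Phi(Y)\xrightarrow{T}\Phi(Y)\to R(Y)\to0$. Hence
\begin{equation}\label{R2}
\Phi(\cone(t_Y))\simeq R(Y).
\end{equation}
Together, \eqref{R1} and \eqref{R2} give (D2). On $\Phi(X_V)$ the backward shift is a chain map, by its naturality, and this gives (D1). We have obtained a degeneration data.

\smallskip

\emph{The family.} Define $Q$ by a distinguished triangle
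$$Z_V\xrightarrow{\binom{t+v_V}{u_V}}Z_V\oplus M_V\lra Q\lra Z_V[1]$$
in $\C_V^\circ$. Since $v_V$ is nilpotent, Lemma~\ref{loc}(b) gives $p(Q)\simeq p(M_V)$. By \eqref{R1}, the triangulated functor $R$ takes the first morphism of this triangle to $\binom vu$. Thus \eqref{R2} yields
\[\Phi(\cone(t_Q))\simeq R(Q)\simeq\cone\tbinom vu\simeq N.\qedhere\]
\end{proof}

\subsection{The degeneration theorem}

The following statement contains \cite[Theorem~1]{SZ}.

\begin{Theorem}\label{main}
Let $M$ and $N$ be objects of a triangulated $k$-category $\C_k^\circ$ with split idempotents, where $k$ is a commutative ring. If $M\leq_{cdeg}N$, then $\C_k^\circ$ contains a distinguished triangle
$$Z\xrightarrow{\binom vu}Z\oplus M\lra N\lra Z[1]$$
in which $v$ is nilpotent. The converse holds whenever $\C_k^\circ$ is equivalent to a full triangulated subcategory of an algebraic triangulated category. In particular it holds if $\C_k^\circ$ is equivalent to the category of compact objects of a compactly generated algebraic triangulated $k$-category.
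\end{Theorem}

\begin{proof}
Combine Propositions~\ref{first} and~\ref{second}. For the last assertion, note that the compact objects form a full triangulated subcategory.
\end{proof}

\section{Some concluding remarks on the degeneration data}\label{remarksection}

\begin{Rem}
The data of Proposition~\ref{second} does not depend on $M$ and $N$, so by Theorem~\ref{main} it realises all categorical degenerations in $\C_k^\circ$. If the Frobenius category and the embedding into its stable category are $k$-linear, then so is the whole construction, and $\C_V$ is linear over $V=k[T]$. No smallness was assumed. The converse therefore also holds, for example, in the unbounded derived category of a non-zero ring. This category is not skeletally small, and so it is not covered by the hypothesis of \cite{SZ}.
\end{Rem}

\begin{Rem}
In \cite{SZsym} it matters that the degenerations are realised by the particular data constructed in \cite{SZ}. There $\C_k=D(\A)$ and $\C_V=D(\A[[T]])$ for a small dg category $\A$, and $\C_k^\circ$ and $\C_V^\circ$ consist of the compact objects. Moreover $V=k[[T]]$, the module $X_V=X[[T]]$ is formed degreewise, $\Phi$ is restriction of scalars, and $t$ is multiplication by $T$.

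Our proof gives this as well, because its second step needs only a triangulated functor $R$ satisfying \eqref{R1} and \eqref{R2}. Let $L=(V\xrightarrow{T}V)$, placed in degrees $-1$ and $0$, and let $R(Y)$ be $Y\otimes_VL$, viewed as a dg $\A$-module. As $L$ is a bounded complex of free modules, $R$ is a triangulated functor $D(\A[[T]])\to D(\A)$. The module $R(Y)$ is the mapping cone of $T$ on $Y$, which is \eqref{R2}. Since $T$ is injective on $X[[T]]$, the natural projection
$$R(X[[T]])\lra X[[T]]/TX[[T]]=X$$
is a quasi-isomorphism. Its composite with $R(t_{X_V})$ is zero, and \eqref{R1} follows.
\end{Rem}

\end{document}
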